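\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Minimum Cuts With Monotone Submodular Costs:\\ An Optimal Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global minimum cut problem when the cost of an edge set is a monotone submodular function given by an oracle. Approximation schemes are known for planar graphs [Fomin et al., SODA 2023] and for functions that count hedges [Ghaffari et al., SODA 2017]. We determine the complexity of $(1+\eps)$-approximation when neither the graph nor the function is restricted. We give a deterministic algorithm that, for a graph with $n$ vertices and $m$ edges, finds a cut of cost at most $(1+\eps)\opt$ in time $2^{\Oh(\sqrt{n/\eps})}m^{\Oh(1)}$. The exponent is optimal up to a constant factor, in both $n$ and $\eps$: for $1/n\le\eps\le 0.99$, every randomized algorithm needs $2^{\Omega(\sqrt{n/\eps})}$ queries.

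We also give a polynomial-time approximation scheme for graphs excluding any fixed minor. Hence a minor-closed class admits such a scheme if and only if it is not the class of all graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A submodular function can be minimized in polynomial time~\cite{GLS,Schrijver}, but even a cardinality constraint makes the problem hard to approximate~\cite{SF}. The same happens with most constraints that come from graphs. Let $f$ be a monotone submodular function on the edges of a graph, given by a value oracle. With polynomially many queries, one cannot achieve an approximation ratio of $n^{o(1)}$ for
\begin{itemize}
\item the cheapest $(s,t)$-path, spanning tree, or perfect matching~\cite{Goel};
\item the cheapest $(s,t)$-cut~\cite{JB}.
\end{itemize}

Fomin, Golovach, Korhonen, Lokshtanov, and Stamoulis~\cite{Cycles} found an exception. The cheapest \emph{cycle} admits a polynomial-time approximation scheme (PTAS), and they proved that its optimal exponent is $\Theta(\log 1/\eps)$. By duality, they obtained a PTAS for the planar case of \textsc{Monotone Submodular Connectivity}. In this problem we are given a connected multigraph $G=(V,E)$ and look for a cut attaining
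\[
\opt=\min\{f(\delta(U)) : \emptyset\ne U\subsetneq V\},
\]
where $\delta(U)$ is the set of edges with exactly one end in $U$. Earlier, Ghaffari, Karger, and Panigrahi~\cite{GKP} had given a PTAS for \textsc{Hedge Connectivity}. There the graph is arbitrary, the edges are partitioned into groups called hedges, and $f(X)$ is the number of hedges meeting $X$.

The first of these schemes restricts the graph and the second restricts the function. Our main result is an approximation scheme with neither restriction.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
There is a deterministic algorithm that, given a connected multigraph with $n$ vertices and $m$ edges, $\eps\in(0,1]$, and an oracle for a monotone submodular function $f\colon 2^E\to\mathbb{R}_{\ge0}$, finds a cut of cost at most $(1+\eps)\opt$ in time $2^{\Oh(\sqrt{n/\eps})}\cdot m^{\Oh(1)}$.
\end{restatable}

We are not aware of a published scheme for the general problem that is faster than trying all $2^{n-1}-1$ cuts. The algorithms of Jegelka and Bilmes~\cite{JB} for $(s,t)$-cuts apply to it, but their ratios are polynomial in the size of the graph.

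Our second result is a matching lower bound. It covers the range from $\eps=1/n$, where Theorem~\ref{thm:upper} meets exhaustive search, to every fixed ratio below $2$.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
For every $\gamma\in(0,1)$ there are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and $1/n\le\eps\le1-\gamma$. Every randomized algorithm that finds, with probability at least $2/3$, a cut of cost at most $(1+\eps)\opt$ for each integer-valued monotone submodular function on the edges of $K_n$ makes at least $2^{c\sqrt{n/\eps}}$ queries in the worst case.
\end{restatable}

\begin{corollary}\label{cor:exact}
Finding a cut of cost $\opt$ requires $2^{\Omega(n)}$ queries, even if $f$ takes values in $\{0,\dots,n^2\}$.
\end{corollary}

By contrast, polynomially bounded integer instances can be solved exactly in quasipolynomial time on planar graphs~\cite{Cycles} and for hedges~\cite{GKP}. For hedges, this running time is nearly optimal under the Exponential Time Hypothesis~\cite{Jaffke}, and the problem is fixed-parameter tractable in $\opt$~\cite{HedgeFPT}. Chandrasekaran, Chekuri, and Zhu~\cite{CCZ} recently extended the hedge algorithms to minimum quotients of polymatroids. In their setting the submodular function defines the feasible sets and the cost is cardinality, so their results do not cover our problem.

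The square root in Theorem~\ref{thm:upper} is special to global edge cuts. For $(s,t)$-cuts and for global vertex cuts, every fixed ratio below $2$ requires $2^{\Omega(n)}$ queries (Proposition~\ref{prop:other}).

Our method also extends the planar PTAS to all proper minor-closed classes, without using duality.

\begin{restatable}{theorem}{thmminor}\label{thm:minor}
Suppose that every minor of $G$ has a vertex with at most $d$ neighbors. Then for every $\eps\in(0,1]$, a cut of cost at most $(1+\eps)\opt$ can be found deterministically in time $n^{\Oh(d\log(2/\eps))}\cdot m^{\Oh(1)}$.
\end{restatable}

For $K_t$-minor-free graphs one can take $d=\Oh(t\sqrt{\log t})$~\cite{Kostochka,Thomason}. The logarithmic dependence on $1/\eps$ is necessary already for planar multigraphs~\cite{Cycles}. Together with Theorem~\ref{thm:lower}, we get a dichotomy.

\begin{corollary}
\textsc{Monotone Submodular Connectivity} has a PTAS on a minor-closed class of graphs if and only if the class excludes some graph.
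\end{corollary}

The algorithms rest on the following observation. Let $F$ be an optimal cut. For every nonempty $U\subsetneq V$, either $\delta(U)$ is already a $(1+\eps)$-approximation, or $\delta(U)$ still costs more than $\eps\opt$ after $F$ has been paid for. We build the two sides of $F$ by merging two-colored clusters of vertices. The observation lets us arrange that, in almost every merge, the wrong way of combining the colors is expensive. The right way is seldom expensive, because its prices sum to $\opt$. The main work is to choose the merges so that no logarithmic factor is lost in the exponent. We do this with a hierarchy of random hubs.

Several ingredients are known. Branching while the residual optimum decreases geometrically, as in Theorem~\ref{thm:minor}, follows~\cite{Cycles}. Counting the outcomes of a contraction process through their probabilities goes back to Karger~\cite{Karger}. Guessing the sides of a random sample is the exhaustive sampling of Arora, Karger, and Karpinski~\cite{AKK}, and growing from random seeds resembles constructions of small contagious sets~\cite{ABW,Reichman}. The lower bound uses the hidden-set method of~\cite{GHIM,SF,Goel,JB}. For fixed $\eps$ their cost functions suffice, and we add a vertex-counting term to obtain the dependence on $\eps$.

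Section~\ref{sec:prelim} contains notation and two elementary lemmas. Theorems~\ref{thm:upper}, \ref{thm:lower}, and~\ref{thm:minor} are proved in Sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:minor}. Section~\ref{sec:concl} lists the questions that we do not settle.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is connected and $n=|V|\ge2$. For disjoint $A,B\subseteq V$, we write $E(A,B)$ for the set of edges between $A$ and $B$. For $X\subseteq E$, we write $V(X)$ for the set of ends of the edges of $X$.

A function $f\colon2^E\to\mathbb{R}_{\ge0}$ is \emph{submodular} if $f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)$ for all $X,Y$, and \emph{monotone} if $f(X)\le f(Y)$ whenever $X\subseteq Y$. We put
\[
f(Y\mid X)=f(X\cup Y)-f(X).
\]
If $f$ is monotone and submodular, then $f(Y\mid X)$ is monotone and submodular in $Y$, and nonincreasing in $X$. As in~\cite{Cycles}, an oracle query and an arithmetic operation on real numbers take unit time.

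In the algorithms we assume that $f(\emptyset)=0$, since an approximate solution for $f-f(\emptyset)$ is also one for $f$. Then $f(X\cup Y)\le f(X)+f(Y)$. Let $b$ be the least number such that the edges $e$ with $f(\{e\})\le b$ contain a cut. It is computable in polynomial time, and
\begin{equation}\label{eq:estimate}
b\le\opt\le mb.
\end{equation}
If $b=0$, that cut is optimal. So we assume that $\opt>0$.

The first lemma is Edmonds' greedy construction~\cite{Edmonds}.

\begin{lemma}\label{lem:greedy}
Let $h$ be monotone and submodular with $h(\emptyset)=0$, and let $Y_1,\dots,Y_q\subseteq E$. There are $y_1,\dots,y_q\ge0$ such that $\sum_{j\in J}y_j\le h(\bigcup_{j\in J}Y_j)$ for every $J\subseteq\{1,\dots,q\}$, with equality for $J=\{1,\dots,q\}$.
\end{lemma}
\begin{proof}
Put $y_j=h(Y_j\mid Y_1\cup\dots\cup Y_{j-1})$. For $j\in J$, this is at most the marginal value of $Y_j$ with respect to the earlier sets indexed by $J$. These marginal values sum to $h(\bigcup_{j\in J}Y_j)$.
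\end{proof}

\begin{lemma}\label{lem:cheb}
Consider pairwise independent events with weights in $[0,w]$. Let $Z$ be the total weight of those that occur, and let $\mu=\mathbb{E}Z>0$. Then $\Pr[Z<\mu/2]\le4w/\mu$.
\end{lemma}
\begin{proof}
The variance of $Z$ is at most $w\mu$. Apply Chebyshev's inequality.
\end{proof}

A \emph{sample of rate $\rho$} from a set is a random subset that contains each element with probability $\rho$, pairwise independently. If the set has at most $n$ elements and $1/\rho\le n$ is a power of two, such a sample can be drawn with $\Oh(\log n)$ random bits, using a random affine map over a field of characteristic two. Different samples always use fresh bits.

\section{Approximation scheme for cuts with monotone submodular costs}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. We first describe a search tree and bound the size of the part that we explore. We then choose the tree so that this part contains a good cut.

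For the analysis, fix an optimal cut $F=\delta(S)$ and put $h(Y)=f(Y\mid F)$. A nonempty set $U\subsetneq V$ is \emph{cheap} if $f(\delta(U))\le(1+\eps)\opt$. If $U$ is not cheap, then
\begin{equation}\label{eq:stable}
h(\delta(U))\ge f(\delta(U))-f(F)>\eps\opt.
\end{equation}

\medskip\noindent\textbf{Merging clusters.}
A \emph{state} consists of a partition of $V$ into \emph{clusters} and a two-coloring of each cluster, taken up to swapping the two colors in that cluster. Let $X$ be the set of edges whose ends lie in the same cluster and have different colors. Initially all clusters are singletons and $X=\emptyset$.

Any two clusters $A$ and $B$, adjacent or not, can be \emph{merged}. There are two \emph{outcomes}, one for each way of matching their colors. The outcomes define a partition $E(A,B)=Y_0\cup Y_1$, where outcome $j$ adds $Y_j$ to $X$. The \emph{price} of outcome $j$ is $a_j=f(Y_j\mid X)$, and the \emph{strength} of the pair is
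\[
\sigma(A,B)=\max\{a_0,a_1\}.
\]
The prices of the outcomes chosen so far sum to $f(X)$.

A state is \emph{correct} if the coloring of every cluster is the one induced by $(S,V\setminus S)$. In a correct state $X\subseteq F$, and exactly one outcome of each merge leads to a correct state. Strengths can be computed from the oracle, whereas $h$ is unknown to the algorithm. The next lemma relates them.

\begin{lemma}\label{lem:strength}
In a correct state, $\sigma(A,B)\ge h(E(A,B))$ for all distinct clusters $A$ and $B$.
\end{lemma}
\begin{proof}
The incorrect outcome adds $E(A,B)\setminus F$. Since $X\subseteq F$, its price is at least $f(E(A,B)\setminus F\mid F)=h(E(A,B))$.
\end{proof}

A \emph{strategy} is a deterministic rule that, given the outcomes so far, either stops or names two clusters $A,B$ and an integer \emph{level} $i$ with $0\le i\le\sigma(A,B)$. The \emph{risk} of this merge is $16^{-i}$. In particular, any pair can be merged at level $0$, with risk $1$. A strategy defines a binary tree of outcomes, of depth less than $n$. The risk of a node is the total risk of the merges leading to it.

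\begin{lemma}\label{lem:count}
For every strategy and every $K\ge0$, at most $n2^{6K}$ nodes have $f(X)\le K$ and risk at most $K$.
\end{lemma}
\begin{proof}
Descend from the root at random. At a merge of level $i$, choose outcome $j$ with probability
\[
\frac{16^{-a_j}}{16^{-a_0}+16^{-a_1}}\ge\frac{16^{-a_j}}{1+16^{-i}}\ge16^{-a_j}\exp(-16^{-i}).
\]
Each node in the statement is reached with probability at least $(16e)^{-K}\ge2^{-6K}$. Hence there are at most $2^{6K}$ such nodes at each depth.
\end{proof}

\medskip\noindent\textbf{The strategy.}
Let $r=80$. We only need that
\begin{equation}\label{eq:r}
24(i+1)i^4\le2^{i/2}\qquad\text{for all }i\ge r.
\end{equation}
If $\sqrt{\eps n}<8^{r+1}$, then $n=\Oh(\sqrt{n/\eps})$ and we try all cuts. Otherwise, let $\Lambda=8^D$ be the largest power of $8$ that is at most $\sqrt{\eps n}$, so that $D>r$. We multiply $f$ by a positive constant so that
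\begin{equation}\label{eq:scale}
\Lambda/\eps\le\opt\le2\Lambda/\eps.
\end{equation}
By~\eqref{eq:estimate}, it suffices to try $\Oh(\log m)$ constants. Our goal is to reach a good cut with risk $\Oh(n/\Lambda)$.

Here is the idea. By~\eqref{eq:stable} and~\eqref{eq:scale}, the boundary of a cluster that is not cheap has $h$-value at least $\Lambda$. Suppose that this value is spread evenly over many neighbors. Merging a random fraction $\Oh(1/\Lambda)$ of the clusters then creates a cluster that has large constant strength to most others. This lets us absorb a larger sample at lower risk, which raises the strengths again. The value may instead be concentrated on few neighbors, all of which the small samples miss. Such a cluster has high strength to those neighbors from the start, so we let it join at a higher level, where we can afford more centers of growth. These centers are the hubs below.

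We describe the strategy with random samples. It becomes deterministic once the random bits are fixed. To \emph{clean up} means to merge pairs of strength at least $D$, at level $D$, until no such pair remains. The strategy first cleans up. It then runs $\lceil\log_{4/3}(4n)\rceil$ \emph{phases}, stopping early if one cluster remains. The clusters present at the start of a phase are its \emph{atoms}, and a phase proceeds as follows.

\begin{enumerate}
\item For $i=r,\dots,D$, draw a sample $Z_i$ of atoms of rate $2^i/\Lambda$. The atoms in $Z_r\cup\dots\cup Z_i$ are the \emph{$i$-hubs}. Merge all atoms of $Z_r$ into one cluster, at level $0$.
\item For $j=r,\dots,D-1$, perform \emph{round $j$}. It consists of the following two steps for each $i=j,\dots,D$.
\begin{enumerate}
\item Draw a sample $R$ of atoms of rate $8^i/\Lambda$. Consider each $v\in R$ in turn, and let $A$ be its current cluster. If $A$ contains no $i$-hub and some cluster $B$ containing an $i$-hub has $\sigma(A,B)\ge i$, merge $A$ with one such $B$, at level $i$.
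\item Draw a sample $T$ of the $i$-hubs of rate $4^{-i}$. Merge all clusters containing a member of $T$ into one cluster, at level $0$.
\end{enumerate}
\item Clean up.
\end{enumerate}

The \emph{correct run} is the execution in which every merge has the correct outcome.

\begin{lemma}\label{lem:risk}
In a phase of the correct run with $N$ atoms, the expected risk of steps 1 and 2 is at most $2^{r+1}N/\Lambda$.
\end{lemma}
\begin{proof}
Step 1 contributes at most $2^rN/\Lambda$. Fix $j$ and $i$. Step 2(a) contributes at most $16^{-i}8^iN/\Lambda$. The expected number of $i$-hubs is at most $2^{i+1}N/\Lambda$, so step 2(b) contributes at most $4^{-i}2^{i+1}N/\Lambda$. The sum of the last two bounds is $3\cdot2^{-i}N/\Lambda$, and $\sum_{j\ge r}\sum_{i\ge j}3\cdot2^{-i}=12\cdot2^{-r}\le1$.
\end{proof}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:progress}
Suppose that a phase of the correct run starts with $N\ge2$ atoms, none of them cheap. Then the expected number of clusters at its end is at most $3N/4$.
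\end{lemma}
\begin{proof}
For each atom $u$, apply Lemma~\ref{lem:greedy} to $h$ and the sets $E(u,v)$, where $v$ ranges over the other atoms. This gives weights $y_u(v)\ge0$. Put $y_u(u)=0$. For a set of atoms or a cluster $C$, let $y_u(C)$ be the total weight of its atoms. The weights are fixed during the phase and are used only in the analysis. They have three properties.
\begin{itemize}
\item[(P1)] We have $\sum_vy_u(v)\ge\Lambda$, by~\eqref{eq:stable} and~\eqref{eq:scale}.
\item[(P2)] If $u$ lies in a cluster $A$ and $C$ is another cluster, then $\sigma(A,C)\ge y_u(C)$. Indeed, Lemma~\ref{lem:strength} gives $\sigma(A,C)\ge h(E(A,C))\ge h(E(u,C))\ge y_u(C)$.
\item[(P3)] We have $y_u(v)<D$ for all atoms $u,v$, by (P2) and the preceding cleanup.
\end{itemize}

For $r\le i\le D$, say that $u$ is \emph{$i$-attached} if some current cluster $C$ contains an $i$-hub and has $y_u(C)\ge i$. We allow $C$ to contain $u$. Clusters only grow, so an $i$-attached atom stays $i$-attached.

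For $r\le k<D$, let \emph{time $k$} be the start of round $k$, and let time $D$ be the end of step 2. An atom \emph{fails at time $k$} if at that time it is not $i$-attached for any $i\in\{k,\dots,D\}$. Let $p_k$ be the maximum, over all atoms, of the probability of failing at time $k$. We claim that
\begin{equation}\label{eq:rec}
p_r\le2^{-r/2},\qquad p_{j+1}\le\frac{p_j}{1-j^{-2}}+2^{-j/2}\quad(r\le j<D).
\end{equation}
Fix an atom $u$ and $k\in\{r,\dots,D\}$, and let $L=\{v:y_u(v)<k\}$. We bound the probability that $u$ fails at time $k$.

\medskip\noindent\emph{Case 1: $y_u(L)<\Lambda/2$.}
By (P1), the atoms outside $L$ have weight at least $\Lambda/2$. For $v\notin L$, put $i(v)=\lfloor y_u(v)\rfloor$. By (P3), $k\le i(v)<D$. If $v\in Z_{i(v)}$, then $u$ is $i(v)$-attached and does not fail. These events are pairwise independent. Since $2^i/(i+1)$ is nondecreasing, the expected number of them that occur is
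\[
\sum_{v\notin L}\frac{2^{i(v)}}{\Lambda}\ge\frac{2^k}{k+1}\sum_{v\notin L}\frac{y_u(v)}{\Lambda}\ge\frac{2^k}{2(k+1)}.
\]
By Lemma~\ref{lem:cheb} and~\eqref{eq:r}, none occurs with probability at most $8(k+1)2^{-k}\le2^{-k/2}$.

\medskip\noindent\emph{Case 2: $y_u(L)\ge\Lambda/2$ and $k=r$.}
The expectation of $y_u(L\cap Z_r)$ is at least $2^{r-1}$. By Lemma~\ref{lem:cheb}, we have $y_u(Z_r)\ge2^{r-2}\ge r$, except with probability at most $8r2^{-r}\le2^{-r/2}$. Step 1 puts all of $Z_r$ into one cluster, so $u$ is then $r$-attached.

\medskip\noindent\emph{Case 3: $y_u(L)\ge\Lambda/2$ and $k=j+1$ for some $j\ge r$.}
The expected weight of the atoms of $L$ that fail at time $j$ is at most $p_jy_u(L)$. By Markov's inequality, except with probability at most $p_j/(1-j^{-2})$, the atoms of $L$ that do not fail at time $j$ have weight at least $y_u(L)/j^2$. Condition on a history up to time $j$ for which this holds. Since $\sum_{i\ge j}i^{-2}\le1$, there is $i\in\{j,\dots,D\}$ for which the set $L'$ of atoms of $L$ that are $i$-attached at time $j$ satisfies
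\[
y_u(L')\ge\frac{\Lambda}{2j^2i^2}\ge\frac{\Lambda}{2i^4}.
\]

Consider the two steps of round $j$ for this $i$. Every atom of $L'$ has weight less than $k\le i+1$. By Lemma~\ref{lem:cheb}, the sample $R$ satisfies
\begin{equation}\label{eq:R}
y_u(L'\cap R)\ge\frac{8^i}{4i^4},
\end{equation}
except with probability at most $8(i+1)i^48^{-i}$. Each $v\in L'\cap R$ is $i$-attached. By (P2) applied to $v$, when $v$ is considered in step 2(a), its cluster either contains an $i$-hub or is merged with a cluster that does. So if~\eqref{eq:R} holds, then after step 2(a) the clusters containing $i$-hubs have total $y_u$-weight at least $8^i/(4i^4)$. Condition on such a history.

We show that after step 2(b), a single cluster containing an $i$-hub is likely to have weight at least $i+1$. Suppose that there is no such cluster before this step. Choose one $i$-hub in each cluster that has one, and assign to it the weight of its cluster. The assigned weights are less than $i+1$, and the expected assigned weight of $T$ is at least $2^i/(4i^4)$. By Lemma~\ref{lem:cheb} and~\eqref{eq:r}, the assigned weight of $T$ is at least $2^i/(8i^4)\ge i+1$, except with probability at most $16(i+1)i^42^{-i}$. Step 2(b) then creates the required cluster.

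Such a cluster makes $u$ $\min\{i+1,D\}$-attached, and $\min\{i+1,D\}\ge k$. The two sampling errors sum to at most $24(i+1)i^42^{-i}\le2^{-i/2}\le2^{-j/2}$. This proves~\eqref{eq:rec}.

\medskip
Since $\prod_{j\ge2}(1-j^{-2})=1/2$, it follows from~\eqref{eq:rec} that
\[
p_D\le2\Big(2^{-r/2}+\sum_{j\ge r}2^{-j/2}\Big)<\frac12.
\]
Thus the expected number of $D$-attached atoms is at least $N/2$. After step 3, no $D$-attached atom forms a cluster by itself, since by (P2) it would have strength at least $D$ to another cluster. So if $g$ atoms are $D$-attached, at most $N-g/2$ clusters remain. The lemma follows.
\end{proof}

We can now prove the main theorem.

\thmupper*
\begin{proof}
Put $K=2^{r+6}n/\Lambda$. Then $K=\Oh(\sqrt{n/\eps})$, and $K\ge2\Lambda/\eps$ because $\Lambda^2\le\eps n$. The strategy has $\Oh(\log n)$ phases and draws $\Oh(\log^2n)$ samples in each, so it uses $\Oh(\log^4n)$ random bits.

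The algorithm tries every scaling constant and every value of the random bits. For each choice, it explores the nodes of the tree of outcomes that have $f(X)\le K$ and risk at most $K$. These nodes form a subtree, since both quantities are nondecreasing along each branch. At each explored node, it records $\delta(U)$ for every cluster $U\ne V$. If $V$ is the only cluster and both colors occur, it records $X$. It returns a recorded cut of minimum cost. By Lemma~\ref{lem:count}, the running time is
\[
2^{\Oh(\log^4n)}\cdot2^{6K}\cdot m^{\Oh(1)}=2^{\Oh(\sqrt{n/\eps})}\cdot m^{\Oh(1)}.
\]

For correctness, take a scaling that satisfies~\eqref{eq:scale} and consider the correct run with uniformly random bits. Say that it \emph{succeeds} at the first cleanup after which there is a cheap cluster or only one cluster. Let $N_t$ be the number of clusters after $t$ phases, where $t=0$ refers to the initial cleanup, and put $N_t=0$ if the run has succeeded by then. Lemma~\ref{lem:progress} gives $\mathbb{E}N_t\le(3/4)^tn$. Hence the run succeeds within $\lceil\log_{4/3}(4n)\rceil$ phases with probability at least $3/4$.

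All cleanups together have risk at most $n16^{-D}\le n/\Lambda$. By Lemma~\ref{lem:risk}, the expected risk incurred until the run succeeds or stops is at most
\[
\frac n\Lambda+\frac{2^{r+1}}{\Lambda}\sum_{t\ge0}\mathbb{E}N_t\le\frac{2^{r+4}n}{\Lambda}=\frac K4.
\]
By Markov's inequality, this risk exceeds $K$ with probability at most $1/4$. So for some value of the random bits, the correct run succeeds with risk at most $K$. Throughout this run $f(X)\le\opt\le K$, so the algorithm explores the node at which it succeeds. There it records either the boundary of a cheap cluster or $F$ itself.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We hide a random cut $\delta(S)$ of $K_n$, where each vertex belongs to $S$ independently with probability $1/2$. To detect it, a query must consist mostly of edges of $\delta(S)$, and it must either cover half of the vertices or contain $\Omega(n/\eps)$ edges. The next lemma shows that both are unlikely.

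\begin{lemma}\label{lem:azuma}
Let $X$ be a set of $q\ge1$ edges of $K_n$ and let $t>0$. The probability that $|X\setminus\delta(S)|\le(1/2-t)q$ is at most $\exp(-t^2\sqrt{2q})$. If $X$ is a forest, it is at most $\exp(-2t^2q)$.
\end{lemma}
\begin{proof}
Let $d$ be the degeneracy of the graph $(V,X)$. Then $d\le\sqrt{2q}$, and $d=1$ for a forest. Order the vertices so that the $i$th vertex has $d_i\le d$ earlier neighbors, and reveal $S$ in this order. The number of edges of $X\setminus\delta(S)$ from the $i$th vertex to earlier ones lies in $[0,d_i]$ and has conditional expectation $d_i/2$. By the Azuma--Hoeffding inequality, the probability in question is at most $\exp(-2t^2q^2/\sum_id_i^2)\le\exp(-2t^2q/d)$.
\end{proof}

\medskip\noindent\textbf{Construction of $f$ and $f_S$.}
Fix $\gamma$, let $n$ be sufficiently large in terms of $\gamma$, and let $1/n\le\eps\le1-\gamma$. Choose
\[
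(\alpha,\theta)=
\begin{cases}
\big(0,\ \tfrac12-\tfrac\gamma8\big)&\text{if }\eps\ge1/100,\\[2pt]
\big(\lfloor\tfrac1{20\eps}\rfloor-1,\ \tfrac1{10}\big)&\text{if }\eps<1/100.
\end{cases}
\]
In both cases $\alpha+1\ge1/(100\eps)$. Put $W=\alpha n+n-1$ and $\beta=\lfloor\theta(n-1)\rfloor$. Then
\begin{equation}\label{eq:gap}
W>(1+\eps)(W-\beta).
\end{equation}
Indeed, in the first case $W/(W-\beta)$ tends to $2/(1+\gamma/4)\ge2-\gamma/2$ as $n$ grows. In the second case $\eps W\le n/20<\beta$. Define
\begin{align*}
f(X)&=\min\{W,\ \alpha|V(X)|+|X|\},\\
f_S(X)&=\min\{f(X),\ |X\setminus\delta(S)|+W-\beta\}.
\end{align*}

\begin{lemma}\label{lem:functions}
The functions $f$ and $f_S$ are integer-valued, monotone, and submodular. Every cut $C$ of $K_n$ has $f(C)=W$, whereas $f_S(\delta(S))\le W-\beta$.
\end{lemma}
\begin{proof}
The function $|V(X)|$ is monotone and submodular. These two properties are preserved by taking sums and by taking the minimum with a constant. This covers $f$, and it covers $f_S$ because
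\[
f_S(X)=\min\big\{W,\ |X\setminus\delta(S)|+\min\{\alpha|V(X)|+|X\cap\delta(S)|,\ W-\beta\}\big\}.
\]
A cut of $K_n$ covers all $n$ vertices and has at least $n-1$ edges, so its $f$-value is $W$. The last claim is immediate from the definition.
\end{proof}

\begin{lemma}\label{lem:hide}
There is $c'>0$, depending only on $\gamma$, such that $\Pr[f_S(X)\ne f(X)]\le2^{-c'\sqrt{n/\eps}}$ for every fixed edge set $X$.
\end{lemma}
\begin{proof}
If $f_S(X)\ne f(X)$, then
\begin{equation}\label{eq:differ}
|X\setminus\delta(S)|<\beta\qquad\text{and}\qquad\alpha|V(X)|+|X\cap\delta(S)|>W-\beta.
\end{equation}

\noindent\emph{Case 1: $\alpha>0$ and $|V(X)|>n/2$.}
Here $\beta\le n/10$. The graph $(V(X),X)$ has no isolated vertices, so it has a spanning forest $X'$ with at least $n/4$ edges. By~\eqref{eq:differ}, $|X'\setminus\delta(S)|\le\frac25|X'|$. By Lemma~\ref{lem:azuma}, this has probability at most $e^{-n/200}$. This suffices, since $n\ge\sqrt{n/\eps}$.

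\medskip\noindent\emph{Case 2: $\alpha=0$ or $|V(X)|\le n/2$.}
Now~\eqref{eq:differ} gives
\[
|X\setminus\delta(S)|<\theta(n-1)\qquad\text{and}\qquad|X\cap\delta(S)|>\alpha n/2+(1-\theta)(n-1).
\]
This is impossible unless $|X|\ge(\alpha+1)(n-1)/2\ge(n-1)/(200\eps)$. It also implies that $|X\setminus\delta(S)|\le\theta|X|$. By Lemma~\ref{lem:azuma}, its probability is at most
\[
\exp\Big(-(1/2-\theta)^2\sqrt{(n-1)/(100\eps)}\Big),
\]
and $1/2-\theta\ge\gamma/8$.
\end{proof}

\thmlower*
\begin{proof}
Suppose that the algorithm makes at most $Q$ queries. Fix its random bits and run it on $f$. Its queries and its output form a list of at most $Q+1$ sets, which does not depend on $S$. If $f_S$ agrees with $f$ on this list, then the algorithm behaves in the same way on $f_S$ and returns a cut of cost $W$. If moreover $S\notin\{\emptyset,V\}$, this cut is not a $(1+\eps)$-approximation, by Lemma~\ref{lem:functions} and~\eqref{eq:gap}. Averaging over $S$ and the random bits, Lemma~\ref{lem:hide} gives
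\[
\frac23\le(Q+1)2^{-c'\sqrt{n/\eps}}+2^{1-n}.
\]
The theorem follows with $c=c'/2$ for sufficiently large $n$.
\end{proof}

For $\eps=1/n$ we have $W\le n^2$, which proves Corollary~\ref{cor:exact}. We end the section with a standard application of the same method, which shows that Theorem~\ref{thm:upper} does not extend to two neighboring problems.

\begin{proposition}\label{prop:other}
For $(s,t)$-cuts with monotone submodular edge costs, and for global vertex cuts with monotone submodular vertex costs, every fixed approximation ratio below $2$ requires $2^{\Omega(n)}$ queries.
\end{proposition}
\begin{proof}
For the first problem, join $s$ and $t$ by $q$ paths of length two. For the second, join two copies of $K_q$ by a perfect matching. In both cases the ground set splits into $q$ pairs, given by the paths or by the matching, and every solution has at least $q$ elements. A uniformly random transversal $R$ of the pairs is a solution with probability at least $1-2^{1-q}$.

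For a small constant $\eta>0$, let $g(X)=\min\{|X|,q\}$ and $g_R(X)=\min\{g(X),\ |X\setminus R|+(1/2+\eta)q\}$. Both are monotone and submodular, as in Lemma~\ref{lem:functions}. Every solution has $g$-value $q$, whereas $g_R(R)\le(1/2+\eta)q$. Given $X$, fix a subset $X'\subseteq X$ of size $g(X)$. If $g_R(X)\ne g(X)$, then $|X'\cap R|>(1/2+\eta)q$, which has probability at most $e^{-2\eta^2q}$ by Hoeffding's inequality. We conclude as in the proof of Theorem~\ref{thm:lower}.
\end{proof}

\section{Graphs excluding a minor}\label{sec:minor}

When all minors of $G$ are sparse, some merge of high strength is always available and no sampling is needed. We use the states, prices, and strengths of Section~\ref{sec:upper}.

\thmminor*
\begin{proof}
We merge only adjacent clusters, so contracting the clusters always gives a minor of $G$. While at least two clusters remain, choose a cluster $U$ with the fewest adjacent clusters; there are at most $d$ of them. Merge $U$ with the adjacent cluster $B$ that maximizes $f(E(U,B)\mid X)$. By subadditivity,
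\begin{equation}\label{eq:sparse}
\sigma(U,B)\ge\frac{f(E(U,B)\mid X)}2\ge\frac{f(\delta(U)\mid X)}{2d}.
\end{equation}
Call the outcome of price $\sigma(U,B)$ \emph{expensive}. In case of a tie, give this name to only one of the two outcomes.

The algorithm explores all nodes reached with at most $t=\lfloor2d\ln(1+1/\eps)\rfloor$ expensive outcomes. It records cuts as in the proof of Theorem~\ref{thm:upper} and returns one of minimum cost. There are at most $n^{t+1}$ such nodes, which gives the running time.

Follow the correct run until it has a cheap cluster or only one cluster, and put $\Delta=(1+\eps)\opt-f(X)$. Initially $\Delta=(1+\eps)\opt$. It never increases, and it is always at least $\eps\opt$ because $X\subseteq F$. At each merge the cluster $U$ is not cheap, so
\[
f(\delta(U)\mid X)\ge f(\delta(U))-f(X)>\Delta.
\]
By~\eqref{eq:sparse}, every expensive outcome multiplies $\Delta$ by at most $1-1/(2d)$. Hence the run has at most $t$ expensive outcomes. The algorithm therefore explores its last node, where it records the boundary of a cheap cluster or $F$.
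\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that the complexity of $(1+\eps)$-approximation for \textsc{Monotone Submodular Connectivity} is $2^{\Theta(\sqrt{n/\eps})}$, from exhaustive search at $\eps=1/n$ up to every fixed ratio below $2$. Excluding any fixed minor makes it polynomial for fixed $\eps$.

We do not determine the complexity of ratios $2$ and above. In particular, we could neither give nor rule out a constant-factor approximation in polynomial time. Our lower bounds also rely on the oracle. It would be interesting to know whether the exponent $\sqrt{n/\eps}$ remains optimal, under a standard complexity assumption, when $f$ is the rank function of a given matrix.

Finally, the exponent of $n$ in Theorem~\ref{thm:minor} depends on the excluded minor $H$. We ask whether time $g(H,\eps)\cdot m^{\Oh(\log(2/\eps))}$ is possible for some function $g$. For integer-valued costs on arbitrary graphs, we ask the same question with $\opt$ in place of $H$.

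\end{document}
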